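\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\X}{{\mc X}}
\newcommand{\cZ}{{\mc Z}}
\newcommand{\cH}{{\mc H}}
\newcommand{\D}{{\mc D}}
\newcommand{\Dp}{{}^p\mc D}
\newcommand{\Hp}{{}^p\mc H}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}
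\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The derived category of perverse sheaves on a stack]{The derived category of perverse sheaves on an Artin stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Artin stacks of finite type whose constructible derived category is the derived category of the heart of the perverse $t$--structure of Laszlo and Olsson.
\end{abstract}

\maketitle

\section{Introduction}

Laszlo and Olsson \cite[4.2, 5.1]{LO} constructed the perverse $t$--structure on the constructible derived category of an Artin stack $\X$. Liu and Zheng \cite{LZ} extended it to higher stacks and to general perversities. For a scheme more is true: by a theorem of Beilinson \cite{Bei} the realization functor
$$
\D^b(\Perv(\X))\rightarrow \D^b_c(\X,\Lambda)
$$
is an equivalence. When this happens we call the $t$--structure \emph{faithful}. It is not faithful on $B\GG_m$, an example of Ben-Zvi recorded in \cite[1.1]{LO}. In this paper we give necessary and sufficient conditions for faithfulness, with finite or adic coefficients, and with no hypothesis on the singularities or the stabilizers of $\X$.

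Over $\CC$ the answer is read off from the single complex $\Delta_!\Lambda$, where $\Delta$ is the diagonal of $\X$. To a complex $L$ on $\X\times\X$ we attach a \emph{rank} $\rho(L)$. On a product of smooth varieties $V\times V'$ it is the dimension of the image of the singular support of $L$ in $T^*V'$, minus $\dim V'$. The main theorem (\ref{main}) says that \emph{the perverse $t$--structure on $\X$ is faithful if and only if}
$$
\rho\bigl(\Hp^i(\Delta_!\Lambda)\bigr)\leq i\quad\text{for all } i.
$$
In arbitrary characteristic we prove a second necessary and sufficient condition (\ref{localcrit}), in which no perverse sheaves appear. For $\X$ smooth and $\Lambda$ finite it says that the strict henselizations of a smooth atlas $Y$ satisfy
$$
H^i(Y_{(y)}\times_\X Y_{(y')},\Lambda)=0\quad\text{for all } y,y'\in Y\text{ and } i>\codim y+\codim y'.
$$

In important cases these conditions become numerical. Following Beilinson and Drinfeld \cite[1.1]{BD}, call a smooth stack \emph{good} if for every $n$ the locus where the stabilizer has dimension $n$ has codimension at least $n$. We show that \emph{on a smooth complex stack with affine diagonal whose closed points have reductive stabilizers, the perverse $t$--structure is faithful if and only if the stack is good} (\ref{reductive}). So for a reductive group acting on a smooth affine variety, the equivariant derived category is the derived category of equivariant perverse sheaves exactly when the moment map is flat. We also obtain a numerical characterization for torus quotients with arbitrary singularities (\ref{torus}), and a numerical sufficient condition for singular stacks in any characteristic (\ref{sufficient}). For general stacks goodness is neither necessary nor sufficient, and the answer can depend on the characteristic of $\Lambda$ (section \ref{examples}).

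\begin{rem}
Flatness of the moment map is a familiar hypothesis in the theory of $\mc D$--modules \cite{BD,MN}. Bernstein and Lunts \cite{BL} compare the two kinds of derived category for Harish-Chandra modules under a related projectivity hypothesis. Vooys \cite{Voo} proves an equivariant form of Beilinson's theorem for a category defined by descent, which is not the derived category of $\Perv(\X)$. Faithfulness for a space with a fixed stratification is studied in \cite{CW}. The complex $\Delta_!\Lambda$ is the kernel of the pseudo-identity functor of \cite{Gai}. Our proofs use Beilinson's method of general hyperplane sections \cite[3.3]{Bei} and Nori's method of finite projections \cite{Nor}.
\end{rem}

\begin{rem}
The criterion by singular supports, and hence the ``only if'' parts of \ref{reductive} and \ref{torus}, are proved only over $\CC$. In positive characteristic our results are \ref{localcrit} and \ref{sufficient}.
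\end{rem}

We fix an algebraically closed field $k$, a prime $l$ invertible in $k$, and a finite extension $\Lambda$ of $\mathbb F_l$ or of $\mathbb Q_l$. Schemes are separated and of finite type over $k$. Stacks are algebraic and of finite type over $k$, with separated quasi--compact diagonal, and we use the six operations of \cite{LO12}. Smooth varieties are quasi--projective and equidimensional. We write $\D(\X)=\D^b_c(\X,\Lambda)$ and omit Tate twists. The symbols $\DD$, $\cH^i$ and $\tau$ denote Verdier duality, ordinary cohomology sheaves and perverse truncation. For a point $x$, $\dim x$ is the dimension of its closure and $G_x$ is its stabilizer.

\section{Review of the case of schemes}

A \emph{cover} of a perverse sheaf $P$ is an epimorphism $P'\to P$ of perverse sheaves. Finitely many covers are dominated by their fibre product. Perverse sheaves have finite length, and the \emph{constituents} of a complex are the simple subquotients of its perverse cohomology sheaves.

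By \cite[3.1.16]{BBD}, the perverse $t$--structure on $\D(\X)$ is faithful if and only if every morphism $P\to Q[n]$, with $P,Q$ perverse and $n>0$, vanishes on a cover of $P$. In that case, representing objects by complexes of perverse sheaves gives the following.
\begin{enumerate}
\item[(F1)] Every morphism from a perverse sheaf to an object of $\Dp^{<0}$ vanishes on a cover.
\item[(F2)] Every object receives a morphism from a perverse sheaf which is surjective on $\Hp^0$.
\end{enumerate}

\begin{thm}[{\cite[1.3]{Bei}, \cite{Nor}, \cite[1.1]{Bar}}]\label{schemes}
For a scheme $Y$, the category $\D(Y)$ is the bounded derived category both of the category of perverse sheaves and of the category of constructible sheaves.
\end{thm}

We use the following estimates \cite[4.1, 4.2]{BBD} without comment. For $f$ affine, $f_*$ is right $t$--exact and $f_!$ is left $t$--exact, and both are $t$--exact if $f$ is also quasi--finite. For $f$ smooth of relative dimension $d$, the functor $f^*[d]$ is $t$--exact, and so is $\boxtimes$. For a closed immersion $i$ locally defined by $c$ equations, $i^*[-c]$ is left $t$--exact.

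\section{Depth of a kernel}

For schemes $Y,Y'$ and $K\in\D(Y\times Y')$ put
$$
F_K:\D(Y)\to\D(Y'),\qquad F_K(M)=p_{2!}(p_1^*M\otimes K).
$$
Let $K^t\in\D(Y'\times Y)$ be the transpose of $K$. Put $A\circ B=p_{13!}(p_{12}^*A\otimes p_{23}^*B)$, so that $F_{A\circ B}=F_BF_A$. We say that $K\circ B$ (resp. $B^t\circ K$) is obtained by \emph{applying $F_B$ in the second (resp. first) variable}. Pullbacks and extensions by zero are functors of the form $F_B$.

\begin{defn}
Let $F:\D(Y)\to\D(\X)$ be a triangulated functor of bounded amplitude. Its \emph{depth} $\delta(F)$ is the supremum of the integers $a$ such that every perverse $M$ has a cover $M'\to M$ for which $\Hp^jF(M')\to\Hp^jF(M)$ is zero for all $j<a$. We write $\delta(K)=\delta(F_K)$.
\end{defn}

\begin{lem}\label{depth}
{\rm (i)} If $\delta(F)\geq a$, every perverse $M$ has a cover $M'$ such that $F(M')\to F(M)$ factors through $\tau_{\geq a}F(M')$.

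{\rm (ii)} The kernels of depth $\geq a$ are stable under extensions and direct summands.

{\rm (iii)} $\delta(K)=\delta(K^t)$.

{\rm (iv)} Applying a left $t$--exact functor $F_B$ in either variable does not decrease the depth. The depth is unchanged if $F_B$ is $t$--exact and conservative.

{\rm (v)} Let $W$ be smooth affine of dimension $r$, $A\in\Dp^{\geq a}(Y\times W)$ and $B\in\Dp^{\geq b}(W\times Y')$. Then $A\circ B\in\Dp^{\geq a+b-r}$ and $\delta(A)\geq a-r$.
\end{lem}

\begin{proof}
(i) Between objects with cohomology in a fixed set of $n$ consecutive degrees, a composite of $n$ morphisms which vanish on cohomology is zero. Apply this to $\tau_{<a}F$ along a tower of covers.

(ii) Given a triangle $K'\to K\to K''$, choose a cover $M_1\to M$ as in the definition for $K'$, and then $M_2\to M_1$ for $K''$. The long exact sequence shows that $M_2\to M$ works for $K$. The case of summands is clear.

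(iii) Consider the finite dimensional spaces
$$
V^j(M,N)=\Hom(M\boxtimes N,\DD K[j])=\Hom(N,\DD F_K(M)[j]).
$$
It suffices to show that $\delta(K)\geq0$ is equivalent to the following symmetric condition: for $M,N$ perverse and $j>0$ there are covers such that $V^j(M,N)\to V^j(M',N')$ is zero.

If $\delta(K)\geq 0$, then by (i) we can choose $M'$ so that $\DD F_K(M)\to\DD F_K(M')$ factors through $\Dp^{\leq0}$. Then (F1) provides $N'$. Conversely, given $M$ and $j>0$, choose $N\to\DD F_K(M)[j]$ as in (F2). The condition gives $M'$ such that $\Hp^j\DD F_K(M)\to\Hp^j\DD F_K(M')$ is zero. Now dualize.

(iv) In the second variable this follows from (i) and the definition. For the first variable use (iii).

(v) The complex $A\circ B$ is obtained from $A\boxtimes B$ by restricting to the diagonal of $W$, which is locally defined by $r$ equations, and then applying $p_{13!}$, where $p_{13}$ is affine. This gives the first assertion. In particular $F_{A^t}(M)=M\circ A^t$ lies in $\Dp^{\geq a-r}$ for $M$ perverse on $W$, and (iii) gives the second.
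\end{proof}

Now let $\X$ be a stack. Fix a smooth surjection $\pi:Y\to\X$ of constant relative dimension $d$, with $Y$ affine. Let $s,t:R=Y\times_\X Y\to Y$ be the projections. The functor $\pi^\dagger=\pi^*[d]$ is $t$--exact and conservative, so its left adjoint $\pi_\dagger=\pi_![d]$ is right $t$--exact. By base change $\pi^\dagger\pi_\dagger=F_{K_\X}$, where
$$
K_\X=(s,t)_!\Lambda[2d]=(\pi\times\pi)^\dagger\Delta_!\Lambda .
$$
Hence $\delta(\pi_\dagger)=\delta(K_\X)$.

\begin{prop}\label{reduction}
The perverse $t$--structure on $\D(\X)$ is faithful if and only if $\delta(K_\X)\geq0$.
\end{prop}

\begin{proof}
Suppose $\delta(\pi_\dagger)\geq 0$, and let $f:P\to Q[n]$ with $P,Q$ perverse and $n>0$. By \ref{schemes} there is a cover $M\to\pi^\dagger P$ killing $\pi^\dagger f$. Its adjoint $\pi_\dagger M\to P$ kills $f$. Choose a cover $M'\to M$ such that $\pi_\dagger M'\to\pi_\dagger M$ factors through the perverse sheaf $P'=\tau_{\geq0}\pi_\dagger M'$. Then $P'\to\pi_\dagger M\to P$ kills $f$. It is a cover, because the epimorphism $M'\to\pi^\dagger P$ factors through $\pi^\dagger P'$.

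Conversely, suppose the $t$--structure faithful and let $M$ be perverse on $Y$. By (F2) there is a triangle $P\to\pi_\dagger M\to C$ with $P$ perverse and $C\in\Dp^{<0}$. By (F1) on $Y$, the morphism $M\to\pi^\dagger C$ vanishes on a cover $M'$. So $\pi_\dagger M'\to\pi_\dagger M$ factors through $P$, and is zero on $\Hp^j$ for $j<0$.
\end{proof}

\section{The criterion in arbitrary characteristic}

Let $y$ be a point of a scheme, with a chosen geometric point over it at which stalks are taken. Let $\mc N_y$ be the category of pairs $(G,g)$, where $G$ is a constructible sheaf and $g\in G_y$. It is cofiltered because the stalk functor is exact. For every bounded constructible complex $C$ we have
\begin{equation}\label{stalk}
\varinjlim_{\mc N_y}\Hom(G,C[j])=\cH^j(C)_y .
\end{equation}
Indeed, by truncation we may assume that $C$ is a sheaf. The formula is then clear for $j\leq0$, and follows from \ref{schemes} for $j>0$.

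Let $\omega_\X$ be the dualizing complex of $\X$. For points $y,y'$ of the atlas $Y$ define
$$
H^q_{y,y'}=\varinjlim_{\mc N_y\times\mc N_{y'}}\Hom(s^*G\otimes t^*G',\omega_\X|_R[q]).
$$
If $\Lambda$ is finite, the pairs $(u_!\Lambda,1)$ with $u$ an affine \'etale neighborhood are cofinal, and so
$$
H^q_{y,y'}=H^q(Y_{(y)}\times_\X Y_{(y')},\omega_\X).
$$

\begin{lem}\label{functor}
Let $h$ be a contravariant cohomological functor from $\D(Y)$ to vector spaces, and put $h^j(A)=h(A[-j])$. The following are equivalent.
\begin{enumerate}
\item[(a)] For $M$ perverse and $j>0$, each element of $h^j(M)$ vanishes on a cover.
\item[(b)] Each $e\in h(A)$ comes from $h(C)$ for some morphism $A\to C$ with $C\in\Dp^{\leq0}$.
\item[(c)] $\varinjlim_{\mc N_y}h^j(G)=0$ for all $y\in Y$ and $j>-\dim y$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (b) implies (a) by (F1), and implies (c) by \eqref{stalk}. To prove (b) we may replace $A$ by the cone of any morphism to $A$ on which $e$ vanishes, since $e$ comes from that cone.

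Assume (a), and suppose $A\in\Dp^{\leq n}$ with $n>0$. By (F2) and (a) there is a morphism $M[-n]\to A$, with $M$ perverse, which kills $e$ and is surjective on $\Hp^n$. Its cone lies in $\Dp^{\leq n-1}$. Iterating gives (b).

Assume (c), and let $q$ be the largest integer with $\dim\supp\cH^q(A)>-q$. Let $y$ be a generic point of this support with $\dim y>-q$. By \eqref{stalk} and (c) there is a morphism $G[-q]\to A$, with $G$ a sheaf, which kills $e$ and is surjective on $\cH^q(A)_y$. Passing to the cone leaves $\cH^{j}$ unchanged for $j>q$, and makes the closed support of $\cH^q$ strictly smaller. So $q$ decreases after finitely many steps. Since $q>-\dim Y$ always, the process ends with an object of $\Dp^{\leq0}$.
\end{proof}

\begin{thm}\label{localcrit}
For any stack $\X$ the following are equivalent.
\begin{enumerate}
\item[(i)] The perverse $t$--structure on $\D(\X)$ is faithful.
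\item[(ii)] For $x\in\X$, $j>-\dim x$ and $M$ perverse on $Y$, each element of $\cH^j(\DD\pi_\dagger M)_x$ vanishes on a cover of $M$.
\item[(iii)] $H^q_{y,y'}=0$ for all $y,y'\in Y$ and $q>2d-\dim y-\dim y'$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $C(M)=\DD F_{K_\X}(M)=\pi^\dagger\DD\pi_\dagger M$. The largest dimension of a point of $Y$ over $x$ is $\dim x+d$. So (ii) says that for every $y'\in Y$ the functor
$$
h_{y'}(M)=\cH^{-\dim y'}(C(M))_{y'}
$$
satisfies \ref{functor} (a). We have $\DD K_\X=(s,t)_*\omega_\X|_R[2d]$, so \eqref{stalk} gives
$$
\varinjlim_{\mc N_y}h^j_{y'}(G)=\varinjlim_{\mc N_y\times\mc N_{y'}}\Hom(G\boxtimes G',\DD K_\X[j-\dim y'])=H^{j+2d-\dim y'}_{y,y'}.
$$
Thus (ii) and (iii) are equivalent by \ref{functor}.

If (i) holds, then by \ref{reduction} and \ref{depth} (i) there is a cover for which $C(M)\to C(M')$ factors through $\Dp^{\leq0}$. This gives (ii).

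Assume (ii), and let $M_0$ be perverse. By noetherian induction on supports we obtain covers $M_{n+1}\to M_n$ such that, for all $j$, the image of $\cH^jC(M_n)\to\cH^jC(M_{n+1})$ has support of dimension $\leq -j$. The functor $h=\varinjlim_n\Hom(-,C(M_n))$ then satisfies \ref{functor} (c). Apply \ref{functor} (b) to the class of the identity of $C(M_0)$. We find that $C(M_0)\to C(M_n)$ factors through $\Dp^{\leq0}$ for large $n$. Hence $\delta(K_\X)\geq0$, and (i) follows from \ref{reduction}.
\end{proof}

For $\X$ smooth and equidimensional, $\omega_\X=\Lambda[2\dim\X]$, and (iii) takes the form stated in the introduction.

For a locally closed substack $\cZ\subset\X$ define its \emph{modality}
$$
m(\cZ)=\max_{x\in\cZ}\,(\dim x+\dim\Lie G_x),\qquad m(\emptyset)=-\infty.
$$
We always have $m(\cZ)\geq\dim\cZ$. We call an equidimensional stack, smooth or not, \emph{good} if $m(\X)=\dim\X$. In characteristic $0$ this is the condition of the introduction.

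\begin{lem}\label{nori}
Let $V$ be an affine scheme with $\Lambda_V\in\Dp^{\geq b}$. Then every constructible sheaf on $V$ is a quotient of a constructible sheaf which lies in $\Dp^{\geq b}$.
\end{lem}

\begin{proof}
Call a sheaf on an affine scheme \emph{elementary} if it is an iterated extension of sheaves $j_!L$, with $j$ the inclusion of a principal open subset and $L$ lisse. Elementary sheaves are stable under pullback, and on $V$ they lie in $\Dp^{\geq b}$. So it suffices to show that every constructible sheaf $F$ on $\A^n$ is a quotient of an elementary one. We use induction on $n$, the case $n=0$ being clear.

Choose a hypersurface $i:Z\hookrightarrow\A^n$, with complement $j$, such that $j^*F$ is lisse. Choose a projection $p:\A^n\to\A^{n-1}$ which is finite on $Z$. Write $p_*i_*i^*F$ as a quotient of an elementary sheaf $G$. Since $p|_Z$ is finite, $p^*G\to i_*i^*F$ is surjective. The fibre product $F\times_{i_*i^*F}p^*G$ therefore surjects onto $F$, and it is an extension of $p^*G$ by $j_!j^*F$.
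\end{proof}

\begin{thm}\label{sufficient}
Suppose that $\X$ has affine diagonal and that
\begin{equation}\label{star}
m(\supp\Hp^i(\Lambda_\X))\leq i\quad\text{for all } i.
\end{equation}
Then the perverse $t$--structure on $\D(\X)$ is faithful.
\end{thm}

\begin{proof}
We verify \ref{localcrit} (ii). Let $x\in\X$, $e=\dim\Lie G_x$ and $a=\dim x+e$. By \eqref{star}, $\Lambda$ lies in $\Dp^{\geq a}$ on an open neighborhood $\mc U$ of $x$.

Choose a $k$--point $x_0$ of $\mc U$ in the closure of $x$ with $\dim\Lie G_{x_0}=e$, and a $k$--point $y_0\in Y$ over it. The fibre $Y\times_\X x_0$ is smooth of dimension $d$, and the differential of its map to $Y$ has rank $d-e$. Cut $Y$ by $d-e$ functions vanishing at $y_0$ whose differentials are independent on this fibre, and shrink. This gives a smooth morphism $f:V\to\X$ of relative dimension $e$, with $V$ affine and $x\in f(V)\subset\mc U$. The morphism $f$ is affine, and $\Lambda_V\in\Dp^{\geq a+e}$.

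We have $f^!=f^*[2e]$. By \eqref{stalk} and \ref{nori}, an element of $\cH^j(\DD\pi_\dagger M)_x$ is therefore represented by an element of
$$
\Hom(G,f^!\DD\pi_\dagger M[j-2e])=\Hom(M,\pi^\dagger\DD f_!G[j-2e]),
$$
where $G$ is a sheaf in $\Dp^{\geq a+e}(V)$. Since $f_!$ is left $t$--exact, $\pi^\dagger\DD f_!G[j-2e]$ lies in $\Dp^{\leq-\dim x-j}$. For $j>-\dim x$ the element thus vanishes on a cover of $M$, by (F1).
\end{proof}

\begin{rem}
Every scheme satisfies \eqref{star}. If $\Lambda[\dim\X]$ is perverse, as for an equidimensional local complete intersection, then \eqref{star} says that $\X$ is good.
\end{rem}

\section{Rank of a kernel}

From now on $k=\CC$. Passage to the classical topology is $t$--exact, conservative and compatible with the six operations \cite[6.1]{BBD}. So a complex $K$ on a smooth variety $V$ has a singular support $\Ss(K)\subset T^*V$, which is a closed conic algebraic Lagrangian subset. A smooth subvariety is \emph{noncharacteristic} for $K$ if its conormal bundle meets $\Ss(K)$ only in the zero section. We need the following facts.
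\begin{enumerate}
\item[(S1)] $\Ss(K)$ is the union of the singular supports of the constituents of $K$. For $K$ perverse it is the support of the characteristic cycle, which is effective \cite[10.3]{KS}.
\item[(S2)] The singular support of a proper direct image is contained in the image of $\Ss(K)$ under the cotangent correspondence. For closed immersions, and for smooth inverse images, there is equality \cite[5.4.4, 5.4.5]{KS}.
\item[(S3)] Let $i:Z\hookrightarrow V$ be noncharacteristic of codimension $c$, with open complement $u$. Then $i^*[-c]$ carries $\Hp^j(K)$ to $\Hp^j(i^*K[-c])$, the set $\Ss(i^*K)$ is the image of $\Ss(K)|_Z$ in $T^*Z$, and $K\otimes u_*\Lambda=u_*u^*K$ \cite[5.4.14, 9.4.3, 10.3.16]{KS}.
\item[(S4)] For $K$ on $V\times V'$ and $M$ on $V$, the image of $\Ss(p_1^*M\otimes K)$ in $V\times T^*V'$ lies in the closure of the image of $\Ss(K)$. This is a special case of \cite[6.4.5]{KS}.
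\item[(S5)] An open set $\Omega\subset T^*V$ is disjoint from $\Ss(K)$ if and only if $\phi_f(K)_z=0$ for all holomorphic germs $f$ with $f(z)=0$ and $df(z)\in\Omega$ \cite[8.6.4]{KS}. The vanishing cycle functor $\phi_f$ commutes with proper direct image, and we normalize it to be $t$--exact.
\item[(S6)] Let $h$ be a regular function on $V$ and $j$ the inclusion of $\{h\neq0\}$. Every point of $\Ss(j_!K)$ is a limit of covectors $\xi+c\,d\log h$ with $\xi\in\Ss(K)$ and $c\in\CC$. This follows from Ginzburg's formula for characteristic cycles (\cite[3.2]{Gin}, see also \cite{SV}).
\end{enumerate}
The characteristic cycle depends only on the Euler characteristics of the stalks. The formulas for cycles behind (S3) and (S6) are therefore valid for finite $\Lambda$ too.

\begin{defn}
Let $V,V'$ be smooth varieties and $K\in\D(V\times V')$. Let $C(K)$ be the closure of the image of $\Ss(K)$ in $T^*V'$. The \emph{rank} of $K$ is $\rho(K)=\dim C(K)-\dim V'$, with $\rho(0)=-\infty$.
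\end{defn}

By (S1) the rank of $K$ is the largest rank of a constituent. So the complexes of rank $<r$ form a triangulated subcategory, and the perverse sheaves of rank $<r$ form a Serre subcategory. For $y\in V(\CC)$ write $K_y$ for the restriction of $K$ to the slice $\{y\}\times V'$. By generic smoothness applied to a Whitney stratification, the slices over a dense open subset of $V$ are noncharacteristic.

\begin{lem}\label{rank}
{\rm (i)} $\rho(K)=\rho(K^t)$, and $0\leq\rho(K)\leq\dim V$ if $K\neq0$.

{\rm (ii)} Extension by zero along an immersion of smooth varieties in the first variable preserves $C(K)$. In either variable it preserves $\rho(K)$.

{\rm (iii)} $C(A\circ K)\subset C(K)$, and in particular $\Ss(F_KM)\subset C(K)$. Both $A\circ K$ and $K\circ B$ have rank at most $\rho(K)$.

{\rm (iv)} $\bigcup_y\Ss(K_y)$ is a dense constructible subset of $C(K)$.

{\rm (v)} If $\rho(K)=r\geq0$, there is a smooth affine locally closed $W\subset V$ of dimension $r$ with $\rho(K|_{W\times V'})=r$.
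\end{lem}

\begin{proof}
(i) Let $\lambda\subset E\oplus E'$ be the tangent space at a general point of a component of $\Ss(K)$. It is a Lagrangian subspace of a sum of symplectic spaces of dimensions $2n$ and $2n'$. Put $c=\dim(\lambda\cap E')\leq n'$. The projection of $\lambda$ to $E$ has dimension $n+n'-c$. Its projection to $E'$ is $(\lambda\cap E')^\perp$, of dimension $2n'-c$. So the component contributes $n'-c\geq 0$ to both ranks. Finally $\dim C(K)\leq n+n'$.

(ii) For closed immersions use (S2). For an open immersion we may assume the target affine, and a \v Cech resolution reduces us to a principal open subset. Then (S6) applies, and $d\log h$ has no component along $V'$. The second variable is handled by (i).

(iii) By (ii) we may replace $V$ by a smooth projective compactification. The inclusion then follows from (S4) and (S2). For $K\circ B$ use (i).

(iv) Stratify $V$ by smooth varieties $V_\alpha$ such that all slices are noncharacteristic for $K_\alpha=K|_{V_\alpha\times V'}$. By (S3), $\bigcup_{y\in V_\alpha}\Ss(K_y)$ is the image of $\Ss(K_\alpha)$ in $T^*V'$. By (ii) and (iii), $C(K)=\bigcup_\alpha C(K_\alpha)$.

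(v) Choose $W$ smooth and irreducible, of minimal dimension subject to $\rho(K|_{W\times V'})=r$. Then $\dim W\geq r$ by (i). By minimality we may shrink $W$ so that it is affine and all slices are noncharacteristic. The set $\{(y,\xi):y\in W,\ \xi\in\Ss(K_y)\}$ is then the image of $\Ss(K|_{W\times V'})$ under a finite map, so it has pure dimension $\dim W+\dim V'$. One of its components has image of dimension $\dim V'+r$ in $T^*V'$. The general fibre over this image is a subvariety of $W$ of dimension $\dim W-r$. If $\dim W>r$, a general hyperplane section of $W$ meets the general fibre. By (iv), a smooth stratum of that section contradicts minimality.
\end{proof}

For affine schemes $Y,Y'$, define the rank of $K\in\D(Y\times Y')$ by embedding $Y$ and $Y'$ in affine spaces. By (ii) and (iii), it is the largest rank of the restriction of $K$ to a product of strata, for any stratifications of $Y$ and $Y'$ by smooth varieties. So it does not depend on the embeddings. For $L\in\D(\X\times\X)$ put $\rho(L)=\rho((\pi\times\pi)^*L)$. By (S2), applied on strata, this does not depend on the atlas.

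\begin{lem}\label{modality}
Let $\cZ\subset\X$ be locally closed and $L\in\D(\X\times\X)$.

{\rm (i)} If $L$ vanishes outside $\X\times\cZ$, then $\rho(L)\leq m(\cZ)$.

{\rm (ii)} If the stalks of $L|_{\cZ\times\cZ}$ are nonzero exactly on the image of the diagonal, then $\rho(L)\geq m(\cZ)$.

In particular $\rho(\Delta_!\Lambda)=m(\X)$.
\end{lem}

\begin{proof}
After stratifying, we may assume that $\cZ$ is smooth and irreducible, with stabilizers of constant dimension $g$. Put $Z=\pi^{-1}\cZ$. The orbits $t(s^{-1}y)\subset Z$ have dimension $d-g$. Their conormal spaces thus form a subbundle $N\subset T^*Z$ of rank $\dim\cZ+g=m(\cZ)$.

The restriction $P$ to $Z$ of any slice of $(\pi\times\pi)^*L$ comes from $\cZ$, so $s^*P\simeq t^*P$. Comparing singular supports along the identity section of $R$ gives $\Ss(P)\subset N$. With \ref{rank} (iv) this proves (i). In case (ii), the slice at $y\in Z$ has nonzero stalks on $Z$ exactly along the orbit of $y$. Its singular support therefore contains the conormal bundle of that orbit. These conormal bundles fill up $N$.
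\end{proof}

\section{The criterion over the complex numbers}

We now compute depth in terms of rank. The first lemma is a form of \cite[3.3]{Bei}. Let $T$ be a smooth variety, $j:T\times\A^N\to T\times\PP^N$ the inclusion, and $p:T\times\PP^N\to T$ the projection. Let $H\subset T\times\PP^N$ be a smooth divisor defined by a section of $\mc O(e)$ with $e>0$, and let $u$ be the inclusion of its complement. Define
$$
E:\D(T\times\A^N)\to\D(T),\qquad E(L)=p_*(j_!L\otimes u_*\Lambda).
$$
This is a functor of the form $F_B$. By purity there is a triangle
\begin{equation}\label{Etriangle}
(pj)_!L\to E(L)\to (pj)_!(L|_H)[-1].
\end{equation}

\begin{lem}\label{basic}
The functor $E$ is left $t$--exact. If $H$ is noncharacteristic for $j_!L$, then $\Hp^iE(L)=E(\Hp^iL)$ for all $i$.
\end{lem}

\begin{proof}
The outer terms of \eqref{Etriangle} are left $t$--exact in $L$. For the second assertion we may assume $L$ perverse, by (S1). By (S3) we have $E(L)=(pu)_*u^*j_!L$, and this lies in $\Dp^{\leq0}$ because $pu$ is affine.
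\end{proof}

\begin{prop}\label{lower}
If $L$ is a perverse sheaf on $\A^n\times\A^N$, then $\delta(L)\geq-\rho(L)$.
\end{prop}

\begin{proof}
Assume $L\neq0$ and put $r=\rho(L)$. Let $C\subset T^*\PP^N$ be the union of $C(j_!L)$ and the zero section. It is closed and conic, of dimension $N+r$. Let $\D_C$ be the category of $G\in\D(\A^N)$ with $\Ss(j_!G)\subset C$. It is stable under passage to constituents, and it contains all $F_L(M)$ by \ref{rank} (iii).

Fix a simple perverse sheaf $S\in\D_C$. We shall construct a smooth affine $W$ of dimension $r$ and a functor $E_S:\D(\A^N)\to\D(W)$ which is $t$--exact on all of $\D_C$ and does not kill $S$.

Let $h_0$ be a general form of degree $e$. For $Z\subset\A^N$ smooth, connected and locally closed, the Euler characteristic of $Z\cap\{h_0\neq0\}$ is
$$
\int_{\bar Z}c(T_{\bar Z}(-\log D))\,(1+e\eta)^{-1}.
$$
Here $(\bar Z,D)$ is a normal crossings compactification mapping to $\PP^N$, and $\eta$ is the hyperplane class. This is a polynomial in $e$ of degree exactly $\dim Z$. The support of $S$ is irreducible, and on its open stratum $S$ is a shift of a nonzero local system. Summing over strata, we can therefore fix $e$ such that
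\begin{equation}\label{euler}
\chi_c(\A^N\cap\{h_0\neq0\},S)\neq0 .
\end{equation}

Forms of degree $e$ generate $1$--jets. Hence the set of pairs $(h,x)$ with $h(x)=0$ and $dh(x)\in C$ has dimension $\dim H^0(\mc O(e))+r-1$. As $h_0$ is general, the set of such points $x$ for $h=h_0$ has dimension at most $r-1$ (it is empty if $r=0$). Choose forms $h_1,\dots,h_r$ of degree $e$ with no common zero on this set, and put $h_w=h_0+\sum w_ih_i$ for $w\in\A^r$. The closed subset
$$
\{(w,x): h_0(x)=\dots=h_r(x)=0,\ dh_w(x)\in C\}\subset\A^r\times\PP^N
$$
has empty fibre over $0$. By properness it is empty over an affine neighborhood $W$ of $0$. This says that the divisor $H=\{h_w(x)=0\}$ in $W\times\PP^N$ is smooth, and noncharacteristic for $\Lambda_W\boxtimes j_!G$ for every $G\in\D_C$.

Put $E_S(G)=E(\Lambda_W[r]\boxtimes G)$. This functor is $t$--exact on $\D_C$ by \ref{basic}. By \eqref{Etriangle} and \eqref{euler}, the stalk of $E_S(S)$ at $0$ has nonzero Euler characteristic. So $E_S(S)\neq0$.

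Write $E_S=F_B$. The first part of \ref{basic}, with $T=\A^n\times W$, gives $L\circ B\in\Dp^{\geq0}$. So $\delta(L\circ B)\geq-r$ by \ref{depth} (v). Given a perverse $M$ and $i<-r$, there is thus a cover $M'\to M$ such that $E_S$ kills the image of
$$
\Hp^iF_L(M')\to\Hp^iF_L(M).
$$
Then $S$ is not a constituent of this image. Do this for each of the finitely many constituents $S$ of $\Hp^iF_L(M)$, and take a common refinement of the covers. The image becomes zero.
\end{proof}

\begin{lem}\label{upper}
Let $W$ be smooth affine of dimension $r$, and let $K\in\D(W\times\A^N)$ satisfy $\rho(\Hp^iK)=r$. Then $\delta(K)\leq i-r$.
\end{lem}

\begin{proof}
Put $L^a=\Hp^aK$. Replacing $W$ by a dense affine open subset does not decrease $\delta(K)$. It also preserves the rank of $L^i$, since the complement contributes rank $<r$. So we may assume that all slices are noncharacteristic for $K$.

Let $v:W\to\bar W$ be a smooth projective compactification, and let $p:\bar W\times\A^N\to\A^N$ be the projection. Let $\Sigma$ be the closure of the image of $\Ss(v_!K)$ in $\bar W\times T^*\A^N$. It has dimension at most $N+r$ and is proper over $T^*\A^N$. Hence it is finite over an open set $\Omega\subset T^*\A^N$ whose complement has dimension $<N+r$. By \ref{rank} (iv) there is a point $w\in W$ such that $\Ss(L^i_w)$ meets $\Omega$. By (S5) there is a holomorphic function $f$, on a classical open set $U\subset\A^N$, with
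$$
df(U)\subset\Omega\qquad\text{and}\qquad\phi_f(L^i_w)\neq0 .
$$

Let $M$ be any perverse sheaf on $W$, and let $a$ be any integer. The diagonal of $W$ is noncharacteristic for $M\boxtimes L^a$, and $v$ is affine. So $Q=v_!(p_1^*M\otimes L^a)[-r]$ is perverse. By (S1) and (S4), $\Ss(Q)$ maps into $\Sigma$. By (S5), the perverse sheaf $\phi_{fp}(Q)$ is therefore supported on
$$
\{(w',z)\in\bar W\times U:(w',df(z))\in\Sigma\},
$$
which is finite over $U$. It follows that $\phi_fF_{L^a}(M)[-r]=p_*\phi_{fp}(Q)$ is perverse. Since this holds for all $a$, we get
$$
\phi_f\,\Hp^{i-r}F_K(M)=\phi_fF_{L^i}(M)[-r],
$$
and this is an exact functor of $M$. It is nonzero on the skyscraper sheaf $M$ at $w$. An exact functor preserves epimorphisms, so no cover of this $M$ induces zero on $\Hp^{i-r}F_K$.
\end{proof}

\begin{thm}\label{formula}
For affine schemes $Y,Y'$ and $K\in\D(Y\times Y')$ we have
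$$
\delta(K)=\min_i\bigl(i-\rho(\Hp^iK)\bigr).
$$
\end{thm}

\begin{proof}
By \ref{depth} (iv) we may assume $Y=\A^n$ and $Y'=\A^N$. The inequality $\geq$ follows from \ref{lower} and \ref{depth} (ii). For the other, after a shift, we assume $\delta(K)\geq0$ and $r=\rho(\Hp^iK)\geq0$, and we must show $r\leq i$.

Choose $W\subset\A^n$ for $\Hp^iK$ as in \ref{rank} (v). Restriction to $W$ need not commute with $\Hp^i$, so we proceed one coordinate at a time. For $\nu=n,\dots,0$ we construct a kernel $K_\nu$ on $(\A^\nu\times W)\times\A^N$ such that
\begin{equation}\label{induction}
\delta(K_\nu)\geq0,\qquad \rho\bigl((\Hp^iK_\nu)|_{\{0\}\times W\times\A^N}\bigr)=r .
\end{equation}
Let $K_n$ be the pullback of $K[r]$ along the addition map $\A^n\times W\to\A^n$. This map is smooth of relative dimension $r$, so \eqref{induction} holds by \ref{depth} (iv).

Suppose $K_\nu$ is given, with $\nu>0$, and let $y_1$ be the first coordinate on $\A^\nu$. Let $K'_\nu$ be the extension by zero of the restriction of $K_\nu$ to $\{y_1\neq0\}$. This operation is $t$--exact, so $\delta(K'_\nu)\geq0$. Choose $c\neq0$ such that $H=\{y_1=c\}$ is noncharacteristic for $K_\nu$, and hence for $K'_\nu$. Let $E$ be the functor of \ref{basic} for this divisor and the projection forgetting $y_1$. By \ref{basic} and \ref{depth} (iv), both $E(K_\nu)$ and $E(K'_\nu)$ have depth $\geq0$. Since $E$ commutes with $\Hp^i$ on these two complexes, there is a triangle
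$$
\Hp^iE(K'_\nu)\to\Hp^iE(K_\nu)\to(\Hp^iK_\nu)|_{y_1=0}.
$$
Restrict it to $\{0\}\times W\times\A^N$. There all ranks are at most $r$, and the third term has rank $r$. So one of the first two terms has rank $r$, and we take $K_{\nu-1}$ to be $E(K'_\nu)$ or $E(K_\nu)$ accordingly.

Finally \ref{upper} gives $0\leq\delta(K_0)\leq i-r$.
\end{proof}

\begin{thm}\label{main}
Let $\X$ be any stack of finite type over $\CC$. The realization functor $\D^b(\Perv(\X))\to\D^b_c(\X,\Lambda)$ is an equivalence if and only if $\rho(\Hp^i(\Delta_!\Lambda))\leq i$ for all $i$.
\end{thm}

\begin{proof}
Apply \ref{formula} to $K_\X$ and use \ref{reduction}.
\end{proof}

\begin{cor}\label{finite}
If $\X$ has finitely many points, the perverse $t$--structure is faithful if and only if $\Delta_!\Lambda\in\Dp^{\geq0}(\X\times\X)$.
\end{cor}

\begin{proof}
Here $m(\X)=0$, so by \ref{modality} every nonzero complex on $\X\times\X$ has rank $0$.
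\end{proof}

\section{Reductive stabilizers}

\begin{thm}\label{reductive}
Let $\X$ be a smooth equidimensional stack over $\CC$ with affine diagonal, whose closed points have reductive stabilizers. The perverse $t$--structure on $\D(\X)$ is faithful if and only if $\X$ is good.
\end{thm}

\begin{proof}
If $\X$ is good we apply \ref{sufficient}. Suppose conversely that the $t$--structure is faithful.

We first reduce to a quotient stack. Let $\X'\to\X$ be affine and \'etale, and take $Y'=Y\times_\X\X'$ as atlas of $\X'$. Then $Y'\times_{\X'}Y'$ is open and closed in $Y'\times_\X Y'$. So $K_{\X'}$ is a direct summand of the pullback of $K_\X$. By \ref{depth} and \ref{reduction}, the $t$--structure on $\X'$ is faithful. By \cite[1.1]{AHR}, each closed point $x$ lies in the image of an affine \'etale morphism $[V/G_x^0]\to\X$ with $V$ affine. These images cover $\X$, and such morphisms preserve the dimensions of points and of stabilizers. We may thus assume $\X=[Y/G]$, with $Y$ smooth affine of dimension $n$ and $G$ connected reductive of dimension $g$.

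Put $K=K_\X$. It is the direct image with compact supports of $\Lambda[2g]$ under $G\times Y\to Y\times Y$. Since multiplication $G\times G\to G$ is a trivial $G$--bundle, we have
$$
K\circ K\simeq K\otimes R\Gamma_c(G,\Lambda)[2g].
$$
The group $G$ is homotopy equivalent to a compact orientable manifold of dimension $g$. Hence $H^g_c(G,\Lambda)\neq0$, and $K[g]$ is a direct summand of $K\circ K$.

By \ref{modality} the rank of $K$ is $r=m(\X)$. Let $a$ be the least integer with $\rho(\Hp^aK)=r$. By what we have just seen, $\Hp^{a-g}(K\circ K)$ has rank $r$. On the other hand $\tau_{<a}K$ has rank $<r$. By \ref{rank} (iii), so does the cone of
$$
K\circ K\to\tau_{\geq a}K\circ\tau_{\geq a}K .
$$
The target lies in $\Dp^{\geq2a-n}$ by \ref{depth} (v). Therefore $a-g\geq2a-n$, that is, $a\leq\dim\X$. By \ref{main} we conclude that $m(\X)=r\leq a\leq\dim\X$.
\end{proof}

\begin{rem}
For a reductive group $G$ acting on a smooth affine variety $Y$, the stack $\X=[Y/G]$ satisfies the hypotheses. The zero fibre of the moment map $T^*Y\to(\Lie G)^*$ has dimension $\dim Y+m(\X)$. So $\X$ is good exactly when the moment map is flat (compare \cite[3.3]{MN}).
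\end{rem}

\begin{thm}\label{torus}
Let $\X$ be the quotient of a scheme over $\CC$ by an action of a torus. The perverse $t$--structure on $\D(\X)$ is faithful if and only if \eqref{star} holds.
\end{thm}

\begin{proof}
The diagonal is affine, so \eqref{star} is sufficient by \ref{sufficient}. For the converse, we first show that a simple perverse sheaf $S$ with support $\cZ$ satisfies
\begin{equation}\label{simple}
\rho(\Hp^0\Delta_!S)\geq m(\cZ).
\end{equation}
There is a dense open substack $\cZ^\circ\simeq Z\times BH$ of $\cZ$ on which $S$ is a shifted local system, with $Z$ a smooth variety and $H$ diagonalizable, say of dimension $g$. The diagonal of $\cZ^\circ$ is a locally trivial fibration with fibre $H$ followed by a closed immersion, and $S$ is constant on its fibres. As $H^g_c(H,\Lambda)\neq0$, the stalks of $\Hp^0\Delta_!S$ on $\cZ^\circ\times\cZ^\circ$ are nonzero exactly on the image of the diagonal. So its rank is at least $m(\cZ^\circ)$, by \ref{modality}. For a torus acting on an irreducible variety, the codimension of a general orbit does not increase on passing to an invariant irreducible subvariety \cite{Vin}. Thus $m(\cZ^\circ)=m(\cZ)$, which proves \eqref{simple}.

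Now let $i$ be the least integer for which \eqref{star} fails. Choose subobjects $P_0\subset P_1\subset\Hp^i\Lambda$ such that $m(\supp P_0)\leq i$, and $S=P_1/P_0$ is simple with $m(\supp S)>i$. By \ref{modality}, the complexes $\Delta_!\tau_{<i}\Lambda$ and $\Delta_!P_0$ have rank $\leq i$. Work modulo perverse sheaves of rank $\leq i$. Since $\Delta_!$ is left $t$--exact, we find
$$
\Hp^0\Delta_!S\simeq\Hp^0\Delta_!P_1\subset\Hp^0\Delta_!(\Hp^i\Lambda)\simeq\Hp^i\Delta_!\Lambda .
$$
By \eqref{simple} the last term has rank $>i$. By \ref{main} the $t$--structure is not faithful.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $GL_n$ act on $n\times n$ matrices by left multiplication. The quotient has dimension $0$, and the locus of rank $r$ has modality $r(n-r)$. By \ref{reductive} the $t$--structure is faithful for $n=1$, although $[\A^1/\GG_m]$ contains $B\GG_m$ as a closed substack. It is not faithful for any $n\geq2$.
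\end{example}

The remaining examples show that none of the three hypotheses of \ref{reductive} (reductive stabilizers, affine diagonal, smoothness) can be dropped.

\begin{example}
Let $\GG_a^2$ act on $\A^2\times\A^1$ by $b\cdot(x,y)=(x+yb,y)$. The quotient $\X$ is smooth with affine diagonal. It is not good, since $\dim\X=1$ and $m(\X)=2$. The kernel $K_\X$ is an extension of two complexes. The locus $y\neq0$ contributes the extension by zero of $\Lambda[4]$ from the smooth affine fivefold $\{y=y'\neq0\}$. This lies in perverse degree $1$ and has rank $1$ by \ref{modality}. The locus $y=0$ contributes the constant sheaf on the diagonal of $\A^2$, which lies in perverse degree $2$ and has rank $2$. By \ref{main} the $t$--structure is faithful.
\end{example}

\begin{example}
Let $\X$ be obtained by gluing two copies $\X_1,\X_2$ of $[\A^2/\GG_m^2]$ along the complement $j:\mc U\hookrightarrow\X_1$ of the closed point $B\GG_m^2$. This stack is smooth and good, with torus stabilizers and quasi--affine diagonal. On the open substack $\X_1\times\X_2\simeq\X_1\times\X_1$, the complex $\Delta_!\Lambda$ is $\Delta_{1!}j_!\Lambda$, where $\Delta_1$ is the diagonal of $\X_1$. In the triangle
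$$
\Delta_{1!}j_!\Lambda\to\Delta_{1!}\Lambda\to\Delta_{1!}\Lambda_{B\GG_m^2}
$$
the middle term lies in $\Dp^{\geq0}$, while the last has $\Hp^{-2}\neq0$. So $\Hp^{-1}(\Delta_!\Lambda)\neq0$, and by \ref{finite} the $t$--structure is not faithful.
\end{example}

\begin{example}
Let $\X$ be the quotient of the cone of singular $2\times2$ matrices by left multiplication by $SL_2$. The complement $\mc U$ of the closed point $BSL_2$ is a gerbe over $\P\,^{1}$-many orbits, more precisely a gerbe over $\PP^1$ with stabilizers $\GG_a$. So $\dim\X=0$ and $m(\X)=1$, and $\X$ is not good. The cone is a hypersurface, so $\Lambda_\X$ is perverse and $\Delta_!\Lambda\in\Dp^{\geq0}$. On $\mc U\times\mc U$ this complex is concentrated in perverse degree $1$. Hence each constituent of $\Hp^0(\Delta_!\Lambda)$ is supported on $\X\times BSL_2$ or on $BSL_2\times\X$, and has rank $0$. All other ranks are at most $m(\X)=1$. By \ref{main} the $t$--structure is faithful.
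\end{example}

\begin{example}
Let $V=\A^3/\{\pm1\}$, and let $\X$ be the quotient of this toric variety by its torus. Then $\X$ is good, and every nonempty closed substack has modality $0$. So \eqref{star} says that $\Lambda_V[3]$ is perverse. This is true if $\Lambda$ has characteristic different from $2$, because $\Lambda_V$ is then a direct summand of the direct image of $\Lambda_{\A^3}$. It is false in characteristic $2$, where the local cohomology at the vertex contains $H^1(\mathbb{RP}^5,\Lambda)\neq0$ in degree $2$. By \ref{torus}, the $t$--structure on $\X$ is faithful if and only if the characteristic of $\Lambda$ is not $2$.
\end{example}

\end{document}
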